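\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\renewcommand{\H}{\mathbb H}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\A}{\mathcal A}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\diam}{\operatorname{diam}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\numberwithin{equation}{section}

\title{\bf Sharp H\"older Exponents and Finite Length\\ for Loewner Evolutions Driven by Stable Processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For the chordal Loewner evolution driven by a symmetric $\alpha$-stable process, $0<\alpha<2$, we prove that the conformal maps onto $\H\setminus K_t$ are H\"older continuous with exponent exactly $1/2$, uniformly in time. This is the value predicted by Chen and Rohde. For the backward flow, the optimal exponent that is uniform in time is $1/4$. We also show that the hulls have finite length and that the trace has bounded variation. For a general L\'evy driver, the length is finite if and only if there is no Brownian part and the L\'evy measure integrates $h^2\log(1/|h|)$ near $0$.
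\end{abstract}

\section{Introduction and Results}

A real function $W_t$ that is right-continuous with left limits (RCLL) determines, through the Loewner equation
\begin{equation}\label{LE}
\partial_t g_t(z)=\frac2{g_t(z)-W_t},\qquad g_0(z)=z,
\end{equation}
growing hulls $K_t$ and conformal maps $g_t$ of $\H\setminus K_t$ onto the upper half-plane $\H$. When $W$ is a multiple of Brownian motion this is SLE, whose regularity theory begins with Rohde and Schramm \cite{RS}. A jump of $W$ moves the point of growth and starts a new branch, so jump processes produce random trees. Symmetric $\alpha$-stable drivers were proposed in \cite{ROKG}, and Guan and Winkel \cite{GW} showed that their hulls have zero area.

Chen and Rohde \cite{CR} studied these trees by means of the backward flow
\begin{equation}\label{BLE}
\partial_t f_t(z)=-\frac2{f_t(z)-W_t},\qquad f_0(z)=z .
\end{equation}
For the truncated stable process (jumps larger than $1$ removed) run at a small enough speed, they proved that the maps $f_t$, $t\le T$, are uniformly H\"older with exponent $1/6-\eps$. They conjectured that the correct exponent is $1/2$. For the stable process itself they deduced that $\H\setminus K_t$ is a H\"older domain, with no specified exponent. They also showed that $K_t$ has Hausdorff dimension $1$ and that the trace $\gamma(t)=g_t^{-1}(W_t)$ is RCLL.

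Traces for drivers with an additional Brownian part were considered by Guan \cite{G}. Peltola and Schreuder \cite{PS} treated general L\'evy processes with diffusivity $\kappa$. For $\kappa\ne4$ they obtained H\"older domains at each fixed time, with a random exponent. For $\kappa\neq 8$ they obtained an RCLL trace, under a regularity assumption on the jumps if $\kappa<8$. Finite length is known for some classes of continuous drivers \cite{FS,STW}, but we know of no such result for stable ones.

We determine the optimal exponents and strengthen the other two theorems of \cite{CR}. A map is called \emph{$\theta$-H\"older} if it is H\"older continuous with exponent $\theta$ on every bounded subset of $\H$. \emph{Length} means one-dimensional Hausdorff measure $\mathcal H^1$.

\begin{thm}\label{main}
Let $W$ be a symmetric $\alpha$-stable process, $0<\alpha<2$, truncated or not and run at any speed. Almost surely the following hold for every $T>0$.
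\begin{enumerate}
\item[(a)] The maps $g_t^{-1}$, $t\le T$, are uniformly $\frac12$-H\"older. For no $t>0$ is $g_t^{-1}$ H\"older with a larger exponent.
\item[(b)] The maps $f_t$, $t\le T$, are uniformly $\frac14$-H\"older. There is a dense set of times at which $f_t$ is not H\"older with any larger exponent.
\item[(c)] The hull $K_T$ has finite length, and $\gamma$ has bounded variation on $[0,T]$.
\end{enumerate}
\end{thm}

By (a) and time reversal, $f_t$ is almost surely $\frac12$-H\"older for each fixed $t$. Thus the conjecture of \cite{CR} holds, endpoint included, at fixed times, and it holds uniformly in time for the forward flow. By (b) it fails if read as a uniform statement about the backward flow: there the $1/6-\eps$ of \cite[Theorem 5.2]{CR} improves to $1/4$ and no further.

The proofs use neither symmetry nor scaling. Consider a L\'evy process with L\'evy measure $\nu\neq0$ and no Brownian part. The H\"older bounds in (a) and (b) hold as soon as
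\begin{equation}\label{index}
\int_{|h|\le1}|h|^q\,\nu(dh)<\infty\qquad\text{for some }q<2 .
\end{equation}
With no assumption on $\nu$ they hold for all smaller exponents (Theorem \ref{holder}). We do not decide when the endpoints are attained if \eqref{index} fails. For the length we have a complete answer (Theorem \ref{length}): a L\'evy process generates hulls of finite length if and only if it has no Brownian part and
\begin{equation}\label{log}
\int_{|h|\le1}h^2\log\frac1{|h|}\,\nu(dh)<\infty .
\end{equation}

The central object is $N_t=(f_t-W_t)f_t'$, half the derivative of $(f_t-W_t)^2$. It changes only when $W$ moves. Squaring the backward flow is a familiar device, see for instance \cite{STW}. In Section 4 we estimate the second moment of $N_t$ with a bounded modification of the test functions of \cite{RS,CR,G}. This handles all jumps at once and avoids composing maps at the large jumps, which is where the exponent is lost in \cite{CR,PS}. The second moment gives every exponent below $1/2$. To reach $1/2$ we show that wherever $N_t$ is large, essentially one jump is responsible for $N_t'/N_t$, and that this jump creates a right angle. The exponent $1/4$ appears at the times when the backward flow carries such an angle into the singularity and halves it.

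\section{Basic Properties of the Driving Process}

Throughout, $W$ is a non-deterministic L\'evy process,
$$
W_t=bt+\sqrt\kappa B_t+\int_0^t\!\!\int_{|h|\le1}h\,\widetilde\Pi(ds,dh)+\int_0^t\!\!\int_{|h|>1}h\,\Pi(ds,dh).
$$
Here $\Pi$ is a Poisson measure of intensity $ds\,\nu(dh)$ and $\widetilde\Pi$ is its compensated version, see \cite{Be}. We call $W$ \emph{pure jump} if $\kappa=0$; a drift is allowed. The drivers of Theorem \ref{main} are pure jump, have infinite $\nu$, and satisfy \eqref{index} and hence \eqref{log}. Constants $C,c>0$ may change from line to line, and in pathwise statements they may be random.

For $0<r\le1$ put
$$
v(r)=\int_{|h|\le r}h^2\nu(dh),\qquad \bar\nu(r)=\nu(|h|>r),\qquad b(r)=b-\int_{r<|h|\le1}h\,\nu(dh),
$$
\begin{equation}\label{Theta}
\Theta(r):=v(r)+r^2\bar\nu(r)+r|b(r)|\le Cr+2\int_{|h|\le1}(h^2\wedge r|h|)\,\nu(dh).
\end{equation}
Then $\Theta$ is bounded, $\Theta(0+)=0$, and $\int_0^1|b(r)|\,dr<\infty$ by Fubini's theorem. For every $r\in(0,1]$, the generator of $-W$ can be written as
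\begin{align}
\A\varphi(x)={}&-b(r)\varphi'(x)+\frac\kappa2\varphi''(x)+\int_{|h|\le r}\big(\varphi(x-h)-\varphi(x)+h\varphi'(x)\big)\nu(dh)\notag\\
&+\int_{|h|>r}\big(\varphi(x-h)-\varphi(x)\big)\nu(dh).\label{gen}
\end{align}
On functions of $x+iy$ it acts in the variable $x$. Splitting the jumps at size $r$ and using Doob's inequality gives the standard bound
\begin{equation}\label{max}
\P\Big(\sup_{u\le t}|W_u|>r\Big)\le4t\,\frac{\kappa+\Theta(r)}{r^2},\qquad 0<r\le 1.
\end{equation}

When $W$ is pure jump and satisfies \eqref{index}, we take $q\in(1,2)$ and fix
\begin{equation}\label{par}
\beta=2-q,\qquad \mu=\beta/8,\qquad \eps=\beta/100,\qquad \delta=\eps\beta/4 .
\end{equation}
Then $\Theta(r)\le Cr^\beta$, and \eqref{max} gives
\begin{equation}\label{max2}
\P\Big(\sup_{u\le t}|W_u|>\tfrac12t^{1/2+\mu}\Big)\le Ct^{\beta/4},\qquad 0<t\le1 .
\end{equation}

The compensation formula states that, for measurable $\Phi\ge0$,
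\begin{equation}\label{comp}
\E\sum_{s\le T,\ \Delta W_s\ne0}\Phi\big(s,W|_{[0,s)},\Delta W_s\big)=\E\int_0^T\!\!\int\Phi\big(s,W|_{[0,s)},h\big)\,\nu(dh)\,ds .
\end{equation}
In particular, if $\nu\neq 0$, a property of $(s,W|_{[0,s)})$ holds almost surely at all jump times if and only if, for almost every $s$, it holds almost surely.

We measure the oscillation of a driver just before time $t$ by
$$
O_t(r)=\sup_{t-r\le u<t}|W_u-W_{t-}|,\qquad\text{with } O_t(r)=\infty\text{ if }r>t .
$$

\begin{lemma}\label{calm}
Let $W$ be pure jump and satisfy \eqref{index}, and let $T>0$. Almost surely, for all small $y>0$, every $s\le T$ with $|\Delta W_s|>y^\eps$ satisfies $O_s(r)\le r^{1/2+\mu}$ for all $r\le y^{1/3}$.
\end{lemma}

\begin{proof}
Fix $\ell\le 1$ and $s\ge\ell$. Reversing time and summing \eqref{max2} over $t=2^{-j}\ell$ shows that $O_s(r)\le r^{1/2+\mu}$ for all $r\le\ell$, except with probability $C\ell^{\beta/4}$. By \eqref{comp} and $\bar\nu(r)\le Cr^{-2}$, the assertion fails for some $y\in[2^{-k-1},2^{-k}]$ with probability at most $C2^{2k\eps}(2^{-k/3}+2^{-k\beta/12})$. This is summable in $k$.
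\end{proof}

\section{The Loewner equation}

\subsection{Deterministic equation}

In this subsection $W$ is any RCLL function. For $z=x+iy\in\H$ write
$$
Z_t=X_t+iY_t=f_t(z)-W_t,\qquad D_t=f_t'(z),\qquad N_t=D_tZ_t .
$$
From \eqref{BLE},
\begin{equation}\label{flow}
dZ_t=-\frac2{Z_t}\,dt-dW_t,\qquad \partial_t\log Y_t=\frac2{|Z_t|^2},\qquad \partial_t\log D_t=\frac2{Z_t^2}.
\end{equation}
It follows that
\begin{equation}\label{basic}
y\le Y_t\le\sqrt{y^2+4t},\qquad y|D_t|\le Y_t,\qquad \int_0^t\frac{ds}{|Z_s|^2}=\frac12\log\frac{Y_t}y .
\end{equation}
If $w=\sup_{s\le t}|W_s|$, then $\partial_s(|f_s(z)|-w)^2\le4$ whenever $|f_s(z)|>w$. Hence
\begin{equation}\label{growth}
|f_t(z)|\le\max(|z|,w)+2\sqrt t .
\end{equation}
The map $g_t^{-1}$ is the time $t$ backward map of the reversed driver $s\mapsto W_{(t-s)-}$, so it obeys \eqref{growth} too.

We use two classical facts \cite{P}. A conformal map $f$ of $\H$ satisfies $|f''/f'|\le3/y$. It is $\theta$-H\"older if and only if $y^{1-\theta}|f'|$ is bounded on bounded sets, and the same holds uniformly for families.

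The first lemma says that the hull leaves the real line at a right angle if the driver is nearly constant. The value $1/2$ of the constant is essential.

\begin{lemma}\label{corner}
There are absolute constants $\eta_0,C>0$ with the following property. If $0<\eta<\eta_0$, $\rho=|Z_{t-}|$ and $O_t(\rho^2/\eta)\le\eta^4\rho$, then
$$
\frac{y|D_t|}{|Z_{t-}|}\le\frac12+C\eta .
$$
\end{lemma}

\begin{proof}
By scaling we may take $\rho=1$. For $0\le r\le1/\eta$ put
$$
G_r=f_{t-r}(z)-W_{t-},\qquad e_r=W_{t-r}-W_{t-},\qquad P_r=D_{t-r}/D_t .
$$
Then $|G_0|=P_0=1$, $|e_r|\le\eta^4$ for $r>0$, and \eqref{flow} gives
$$
\partial_rG^2=4+\frac{4e}{G-e},\qquad \partial_r\log(GP)=-\frac{2e}{G(G-e)^2}.
$$
Let $r_*$ be the first $r$ with $|G_r|=\sqrt\eta$, or $r_*=1/\eta$ if there is none. Up to $r_*$ we have $|G-e|\ge\sqrt\eta/2$. Therefore, at $r=r_*$,
$$
|G^2-G_0^2-4r_*|\le8\eta^{5/2},\qquad |GP|\ge\exp(-8\eta^{3/2}).
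$$
By \eqref{basic} at time $t-r_*$,
$$
y|D_t|\le\frac{\Im G}{|P|}\le(1+C\eta)\,|G|\Im G .
$$
If $|G|=\sqrt\eta$ we are done. Otherwise $r_*=1/\eta$, so $(\Re G)^2\ge\Re (G^2)\ge1/\eta$, while $|\Re G|\Im G=\frac12|\Im (G^2)|\le\frac12+C\eta$. Hence $(\Im G)^2\le C\eta$, and
$|G|\Im G\le|\Re G|\Im G+(\Im G)^2\le\frac12+C\eta$.
\end{proof}

\begin{corollary}\label{lower}
Suppose that $O_t(r)\le Cr^{1/2+\mu}$ for some $\mu\in(0,\frac12]$ and all small $r$. Then there is $c>0$ such that $|f_t(z)-W_{t-}|\ge c\sqrt y$ whenever $0<y\le1$.
\end{corollary}

\begin{proof}
Fix $x$ and let $\rho(y)=|f_t(x+iy)-W_{t-}|$. There is $\rho_0\in(0,1)$, independent of $x$, such that Lemma \ref{corner} applies with $\eta=\rho^{\mu/4}$ when $\rho\le\rho_0$. In that range $y\rho'/\rho\le\frac12+C\rho^{\mu/4}$. Define
$$
\Psi(\rho)=\exp\Big(-\int_{\rho\wedge\rho_0}^{\rho_0}\frac{du}{u(\frac12+Cu^{\mu/4})}\Big),
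$$
and note that $\Psi(\rho)\le C'\rho^2$. The function $\Psi(\rho(y))/y$ is nonincreasing, and it equals $1$ at $y=1$ because $\rho(1)\geq 1$. So $C'\rho(y)^2\ge y$ for $y\le1$.
\end{proof}

Chen and Rohde observed that, for hulls without interior, continuity of $g_T^{-1}$ is inherited at earlier times \cite[Proposition 7.2]{CR}. We need a version that preserves the exponent.

\begin{lemma}\label{mono}
If $K_T$ has empty interior and $g_T^{-1}$ is $\theta$-H\"older, then the maps $g_t^{-1}$, $t\le T$, are uniformly $\theta$-H\"older.
\end{lemma}

\begin{proof}
Let $t\le T$, let $z$ range over a bounded set, and put $U=g_t^{-1}(B(z,y/2))$. By Koebe's theorem, $U$ contains the disc of radius $r=y|(g_t^{-1})'(z)|/8$ about $g_t^{-1}(z)$. Choose $w\notin K_T$ within distance $r/2$ of the center, and let $\zeta=g_T(w)$. By \eqref{growth}, $w$ and hence $\zeta$ stay in a bounded set.

On $U\setminus K_T$ we have $\Im g_T\le\Im g_t<2y$. Hence $g_T^{-1}(\zeta+2iy)\notin U$, and
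$$
r/2\le|g_T^{-1}(\zeta+2iy)-g_T^{-1}(\zeta)|\le Cy^\theta .
$$
Thus $y^{1-\theta}|(g_t^{-1})'(z)|$ is bounded independently of $t$.
\end{proof}

\subsection{L\'evy drivers}\label{rev}

Put $F_t(z)=g_t^{-1}(z+W_t)$. For fixed $t$, the process $(W_{(t-s)-}-W_t)_{s<t}$ has the law of $-W$. Consequently $F_t-W_t$ has the law of the time $t$ backward map driven by $-W$. All our hypotheses are unchanged when $W$ is replaced by $-W$. We may therefore pass freely between $f_t$ and $F_t$ in statements about one fixed time, and in expectations integrated over time.

\section{Derivative Estimates}

In this section $W$ is pure jump and $T>0$ is fixed. We work with the following truncated version of $|N_t|$:
$$
n_t=n_t(z)=|D_t|\,(|Z_t|\wedge1).
$$
By \eqref{basic} and the bound on $f''/f'$,
\begin{equation}\label{dist}
|\nabla_z\log n_t|\le4/y,\qquad |N_t'/N_t|\le4/y .
\end{equation}

\begin{prop}\label{second}
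For each $a>0$ there is $C$ such that, for all $z$ with $y\le1$, all stopping times $\tau\le T$ and all $L>0$,
\begin{gather}
\P\Big(\sup_{\tau\le t\le T}n_t\ge L\ \Big|\ \mathcal F_\tau\Big)\le Cy^{-a}\,n_\tau^2/L^2,\label{weak}\\
\E\sup_{t\le T}n_t^2+\E\int_0^T|D_t|^2dt\le Cy^{-a}(|z|\wedge1)^2 .\label{strong}
\end{gather}
\end{prop}

\begin{proof}
For $0<d<1$ let $V(Z)=|Z|^2/(d^2+|Z|^2)$. Then $0\le V\le1$, $|V_x|\le1/d$ and $|V_{xx}|\le2/d^2$. So \eqref{gen} with $r=d$ gives $|\A V|\le\Theta(d)/d^2$. Fix $d$ so small that $\Theta(d)\le2a$.

By \eqref{flow} and It\^o's formula, the drift of $|D_t|^2Y_t^{-a}V(Z_t)$ is $|D_t|^2Y_t^{-a}$ times
$$
4V^2\Re\frac1{Z^2}-\frac{2aV}{|Z|^2}+\A V\ \le\ \frac{4V}{d^2}-\frac{2a(1-V)}{d^2}+\frac{2a}{d^2}=\lambda V,\qquad \lambda=\frac{4+2a}{d^2}.
$$
Hence $e^{-\lambda t}|D_t|^2Y_t^{-a}V(Z_t)$ is a nonnegative supermartingale. On $[0,T]$ it lies between $cn_t^2$ and $Cy^{-a}n_t^2$, so the maximal inequality gives \eqref{weak}.

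We have $n_0=|z|\wedge1\ge y$ and $n_t\le C/y$. Integrating \eqref{weak} with $\tau=0$ therefore gives $\E\sup n_t^2\le Cy^{-a}n_0^2\log(2/y)$. By \eqref{basic},
$$
\int_0^T|D_t|^2dt\le \sup_{t\le T} n_t^2\int_0^T(1+|Z_t|^{-2})\,dt\le C\log(2/y)\sup_{t\le T} n_t^2 .
$$
Since $a$ is arbitrary, the logarithms can be absorbed.
\end{proof}

\begin{corollary}\label{almost}
Let $a,R>0$. Almost surely, $\sup_{t\le T}n_t(z)\le y^{-1/2-a}$ for all $z$ with $|x|\le R$ and $y$ small enough.
\end{corollary}

\begin{proof}
By \eqref{weak}, $\P(\sup_{t\le T}n_t\ge y^{-(1+a)/2})\le Cy^{1+a/2}$. Apply the Borel--Cantelli lemma to the points $(j+i)2^{-k}$, $|j|\le R2^k$, and then use \eqref{dist}.
\end{proof}

Our main estimate will remove the loss $y^{-a}$.

\begin{thm}\label{key}
Assume \eqref{index}, let $\delta$ be as in \eqref{par}, and let $R>0$. Almost surely there is $y_0>0$ such that, for $t\le T$, $|x|\le R$ and $y\le y_0$,
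$$
y\,n_t(z)^2\ge2\qquad\Longrightarrow\qquad y\,\Big|\frac{N_t'(z)}{N_t(z)}\Big|\le\frac12+y^{\delta/5}.
$$
\end{thm}

\begin{proof}
In each rectangle $[-R,R]\times[2^{-k-1},2^{-k}]$, $k\geq 1$, take a square grid of mesh $2^{-k(1+\delta/4)}$. It has $O(2^{k(1+\delta/2)})$ points. Thus an event attached to $z$ and having probability $O(y^{1+\delta})$ occurs, almost surely, for only finitely many grid points. In Steps 1--3, $z$ is a grid point with $y$ small.

Put $r_s=\min(y^\delta|Z_{s-}|,y^\eps)$. A jump $h=\Delta W_s$ is called \emph{small} if $|h|\le r_s$, \emph{large} if $|h|>y^\eps$, and \emph{intermediate} otherwise.

\medskip\noindent
\emph{Step 1: Two ways of reaching the level $y^{-1/2}$ are excluded.}
Let $\tau_1$ be the first time $s$ at which $n_s\le y^\eps(1\vee\sup_{u\le s}n_u)$, and let $\tau_2$ be the time of the first intermediate jump. We use Proposition \ref{second} with $a=\delta/2$. By \eqref{strong},
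$$
\E[n_{\tau_1}^2;\tau_1\le T]\le Cy^{2\eps-a}\le Cy^{2\delta-a}.
$$
At an intermediate jump, $|Z_s|\le|Z_{s-}|+|h|\le2y^{-\delta}|h|$. Since $v(y^\eps)\le Cy^{4\delta}$, \eqref{comp} and \eqref{strong} give
$$
\E[n_{\tau_2}^2;\tau_2\le T]\le4y^{-2\delta}v(y^\eps)\,\E\int_0^T|D_s|^2ds\le Cy^{2\delta-a}.
$$
By \eqref{weak}, the probability that $n_t\ge y^{-1/2}$ for some $t\in[\tau_1\wedge\tau_2,T]$ is at most $Cy^{1+2\delta-2a}=Cy^{1+\delta}$.

Combining this with Corollary \ref{almost}, we obtain the following for all but finitely many grid points. If $t\le T$ and $n_t\ge y^{-1/2}$, then there is no intermediate jump in $[0,t]$, and
\begin{equation}\label{nodrop}
y^\eps\Big(1\vee\sup_{u\le s}n_u\Big)<n_s\le y^{-1/2-\eps}\qquad\text{for all }s\le t .
\end{equation}
We will bound $\Lambda_t:=yN_t'/N_t$ at all such times $t$.

\medskip\noindent
\emph{Step 2: The small jumps are negligible.}
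We have $\Lambda_t=yD_t'/D_t+yD_t/Z_t$. By \eqref{flow}, $\partial_t(D_t'/D_t)=-4D_t/Z_t^3$, and this cancels the change of $D_t/Z_t$ that is not caused by $W$. Set
$$
H_s(h)=yD_s\Big(\frac1{Z_{s-}-h}-\frac1{Z_{s-}}\Big),\qquad M_t=\int_0^t\!\!\int_{|h|\le r_s}H_s(h)\,\widetilde\Pi(ds,dh).
$$
It\^o's formula gives
\begin{equation}\label{ito}
\Lambda_t=\frac yz+M_t+\int_0^t\frac{yD_s}{Z_s^2}\Big(b(r_s)+\int_{|h|\le r_s}\frac{h^2\,\nu(dh)}{Z_s-h}\Big)ds+\sum_{\substack{s\le t\\ |\Delta W_s|>r_s}}H_s(\Delta W_s).
\end{equation}
By \eqref{nodrop} we have $|z|\ge n_0>y^\eps$, so $|y/z|\le y^{1-\eps}$.

Since $y|D_s|\le Y_s\le|Z_{s-}-h|$, we have $|H_s(h)|\le|h|/|Z_{s-}|$. So the jumps of $M$ are at most $y^\delta$. By \eqref{basic}, its predictable quadratic variation on $[0,T]$ is at most $Cv(y^\eps)\log(1/y)\le y^{2\delta}$. Both bounds hold on the whole probability space. Because $e^u\le1+u+u^2$ for $|u|\le1$, the process $\exp(y^{-\delta}\widehat M-y^{-2\delta}\langle \widehat M\rangle)$ is a supermartingale for each of $\widehat M=\pm\Re M,\pm\Im M$. Therefore
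$$
\P\Big(\sup_{s\le T}|M_s|\ge2y^{\delta/2}\Big)\le4\exp(1-y^{-\delta/2}),
$$
and this event occurs for only finitely many grid points.

For the integral in \eqref{ito}, let $\zeta=|Z_{s-}|\wedge1$. Then $y|D_s|\le C\zeta$ by \eqref{basic}, and $y|D_s|\zeta\le y^{1/2-\eps}$ by \eqref{nodrop}. Together these give $y|D_s|\le Cy^{1/5}$. As $r_s\ge y^\eps\zeta$ and $|b(r)|\le Cr^{\beta-1}$,
$$
y|D_s|\,|b(r_s)|\le Cy^{-\eps}\,y|D_s|\,\zeta^{\beta-1}\le Cy^{-\eps}(y|D_s|)^\beta\le Cy^\eps .
$$
By \eqref{basic}, the integral is thus at most $C(y^\eps+v(y^\eps))\log(1/y)\le Cy^\delta$.

\medskip\noindent
\emph{Step 3: At most one large jump matters.}
The sum in \eqref{ito} runs over large jumps only. Their number is at most $y^{-2\eps}\sum_{s\le T}(|\Delta W_s|^2\wedge1)\le Cy^{-2\eps}$, and each contributes at most
\begin{equation}\label{two}
\frac{y|D_s|}{|Z_{s-}|}+\frac{y|D_s|}{|Z_s|}.
\end{equation}
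The terms in \eqref{two} that do not exceed $y^{3\eps}$ contribute at most $Cy^\eps$ in total. Suppose one of them exceeds $y^{3\eps}$. Let $\widehat Z\in\{Z_{s-},Z_s\}$ be the value in question, and $\widehat n\in\{n_{s-},n_s\}$ the corresponding value of $n$. Then
\begin{equation}\label{close}
(|\widehat Z|\wedge1)^2\le y^{1-3\eps}\,\widehat n\le y^{1/2-4\eps}.
\end{equation}
So $|\widehat Z|\le y^{1/5}$. As the jump is large, the other of the two values has modulus at least $y^\eps/2$.

If $\widehat Z=Z_s$, then $n_s/n_{s-}\le2y^{1/5-\eps}<y^\eps$, contrary to \eqref{nodrop}. Hence $\widehat Z=Z_{s-}$, and \eqref{close} gives
\begin{equation}\label{gain}
n_s\ge\frac{y^\eps\, n_{s-}}{2|Z_{s-}|}\ge\frac12\,y^{-1/2+5\eps/2}\sqrt{n_{s-}} .
\end{equation}
Since $n_{s-}\ge y^\eps$, we get $n_s\ge\frac12y^{-1/2+3\eps}$. If there were a second such time $s'\in(s,t]$, then \eqref{nodrop} would give $n_{s'-}\ge\frac12y^{-1/2+4\eps}$. Then \eqref{gain} would give $n_{s'}\ge\frac14y^{-3/4+9\eps/2}$, which violates the upper bound in \eqref{nodrop}.

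So at most one term remains. It has the form $y|D_s|/\rho$ with $\rho=|Z_{s-}|\le y^{1/5}$. Let $\eta=y^\delta$. Then $\rho^2/\eta\le y^{1/3}$, and since $\mu/3\geq 9\delta/2$, Lemma \ref{calm} yields
$$
O_s(\rho^2/\eta)\le\rho\,\eta^{-1/2}y^{\mu/3}\le\eta^4\rho .
$$
By Lemma \ref{corner} the remaining term is at most $\frac12+Cy^\delta$. Altogether, for all but finitely many grid points, $|\Lambda_t|\le\frac12+Cy^{\delta/2}$ whenever $t\le T$ and $yn_t^2\ge1$.

\medskip\noindent
\emph{Step 4: Arbitrary points.}
If $yn_t(z)^2\ge2$ and $y$ is small, then by \eqref{dist} the nearest grid point satisfies $yn_t^2\ge1$. By \eqref{dist} and Cauchy's estimate, $|\nabla_z\Lambda_t|\le C/y$. So the values of $\Lambda_t$ at the two points differ by $O(y^{\delta/4})$, and the theorem follows.
\end{proof}

For the length we need a moment bound with no loss at all. Under \eqref{log} such a bound holds for a power between $1$ and $2$.

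\begin{prop}\label{dini}
If \eqref{log} holds, then $\displaystyle\E\int_0^T|f_t'(z)|^{3/2}dt\le C|z|^{3/2}$ for all $z\in\H$.
\end{prop}

\begin{proof}
Let
$$
\omega(r)=\sqrt r+\int_{|h|\le1}h^2\Big(\frac r{r+|h|}\Big)^{1/2}\nu(dh),\qquad \Omega(r)=\int_0^r\omega(u)\,\frac{du}u .
$$
Condition \eqref{log} makes $\Omega$ finite. The function $\omega$ is smooth and increasing, $\omega(0+)=0$, and $\omega(r)/\sqrt r$ is nonincreasing. Using \eqref{Theta}, for $r\le1$ we have
\begin{equation}\label{om}
\Theta(r/2)+\sqrt r\int_{|h|>r/2}(|h|\wedge1)^{3/2}\nu(dh)\le C\omega(r).
\end{equation}

Given $A>0$, choose $d\le\frac12$ with $8A\Omega(2d)\le1$ and $A\omega(2d)\le1$. Fix a smooth function $\chi$ with values in $[0,1]$, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. For $Z=X+iY$ and $r=|Z|$ define
$$
U(Z)=\chi(r/d)\,r^{3/2}\big(1+A\Omega(r)-4A\Omega(Y)\big)+\big(1-\chi(r/d)\big)\,d^{3/2}.
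$$
Then $U\asymp(r\wedge d)^{3/2}$, $|U_x|\le Cr^{1/2}$ and $|U_{xx}|\le Cr^{-1/2}$, with absolute constants. Splitting \eqref{gen} at $r/2$ and using \eqref{om}, we obtain $\A U\le C_0\,\omega(r)/\sqrt r$ for $r\le d$. Here $C_0$ does not depend on $A$ or $d$, so we may take $A=C_0+1$.

Write the drift of $|D_t|^{3/2}U(Z_t)$ as $|D_t|^{3/2}\mathcal LU(Z_t)$. The $dt$-terms of \eqref{flow} leave $|D_tZ_t|$ unchanged. Hence, for $r\le d$,
$$
\mathcal LU=\frac{2A}{\sqrt r}\Big(\frac{Y^2-X^2}{r^2}\,\omega(r)-4\omega(Y)\Big)+\A U .
$$
If $|X|\ge2Y$, the bracket is at most $-\frac35\omega(r)$. If $|X|<2Y$, then $\omega(r)\le2\omega(Y)$ and the bracket is at most $-\omega(r)$. So $\mathcal LU\le-\omega(r)/\sqrt r\le-1$ for $r\le d$.

For $r>d$, the function $\mathcal LU$ is bounded and $U$ is bounded away from $0$. Thus $\mathcal LU\le\lambda U-1$ on $\H$ for some $\lambda>0$, and
$$
e^{-\lambda t}|D_t|^{3/2}U(Z_t)+\int_0^te^{-\lambda s}|D_s|^{3/2}ds
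$$
is a supermartingale. Its initial value is $U(z)\le C|z|^{3/2}$.
\end{proof}

\section{H\"older continuity}

Parts (a) and (b) of Theorem \ref{main} are contained in Theorems \ref{holder} and \ref{sharp}.

\begin{thm}\label{holder}
Let $W$ be pure jump. Let $\theta=\frac12$ if \eqref{index} holds, and let $\theta\in(0,\frac12)$ be arbitrary otherwise. Almost surely, for every $T$, the maps $g_t^{-1}$, $t\le T$, are uniformly $\theta$-H\"older, and the maps $f_t$, $t\le T$, are uniformly $\frac\theta2$-H\"older.
\end{thm}

To apply Lemma \ref{mono} we need the following fact. For stable drivers it is part of \cite[Theorem 1.3]{GW}.

\begin{lemma}\label{area}
If $W$ is pure jump, then $K_T$ has zero area almost surely.
\end{lemma}

\begin{proof}
Fix $y\le1$. If $w\in K_T$ and $\Im w>y$, then $\Im g_t(w)=y$ for some $t\le T$. So $w$ lies in the image of the locally Lipschitz map $(t,x)\mapsto g_t^{-1}(x+iy)$ on $[0,T]\times\R$. Since $\partial_tg_t^{-1}(z)=-2(g_t^{-1})'(z)/(z-W_t)$, the Jacobian of this map has modulus $2y|(g_t^{-1})'(z)|^2/|z-W_t|^2$. The area formula and \eqref{strong} with $a=\frac12$ give
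$$
\E\,\mathrm{area}\big(K_T\cap\{\Im w>y\}\big)\le\int_\R\frac{2y}{x^2+y^2}\int_0^T\E|F_t'(x+iy)|^2\,dt\,dx\le C\sqrt y .
$$
Let $y\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{holder}]
We first show that almost surely, for all $T$ and $R\geq 1$,
\begin{equation}\label{Nbound}
|N_t(z)|\le Cy^{\theta-1}\qquad\text{for }t\le T,\ |x|\le R,\ y\le R .
\end{equation}
By \eqref{growth} there is a random $R'\geq 1$ such that $|Z_t|\le R'$, and hence $|N_t|\le R'n_t$, in this range. By \eqref{basic} only small $y$ matter. For $\theta<\frac12$, \eqref{Nbound} now follows from Corollary \ref{almost}.

For $\theta=\frac12$, let $\Phi(y)=y|N_t(x+iy)|^2$, and let $y_0\le1$ be as in Theorem \ref{key}. Wherever $y\le y_0$ and $\Phi(y)\ge2R'^2$, that theorem gives
$$
\frac{d}{dy}\log\Phi(y)\ge\frac1y-2\Big|\frac{N_t'}{N_t}\Big|\ge-2y^{\delta/5-1}.
$$
Integrate upwards from $y$ until either $\Phi\le2R'^2$ or the height $y_0$ is reached. This shows that $\Phi(y)\le e^{10/\delta}\max(2R'^2,\Phi(y_0))$. Since $\Phi(y_0)$ is bounded uniformly in $t$ and $x$, \eqref{Nbound} follows.

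From $y|D_t|\le|Z_t|$ we get $|D_t|^2\le|N_t|/y\le Cy^{\theta-2}$. This proves the assertion about $f_t$.

At a jump time $s$ we have the identity
$$
f_s'(z)=\frac{N_{s-}(z)-N_s(z)}{\Delta W_s}.
$$
So by \eqref{Nbound}, $f_s$ is $\theta$-H\"older at every jump time. The map $f_s$ depends only on $W|_{[0,s)}$. By \eqref{comp}, $f_T$ is therefore almost surely $\theta$-H\"older for almost every $T$. By Section \ref{rev} the same is true of $g_T^{-1}$. Now apply Lemmas \ref{area} and \ref{mono} along a sequence of such $T$ tending to infinity.
\end{proof}

By equicontinuity, $f_t(z)$ and $g_t^{-1}(z)$ extend to jointly continuous functions on $[0,\infty)\times\overline\H$. We use these extensions from now on.

\begin{thm}\label{sharp}
Let $W$ be pure jump and satisfy \eqref{index}. The following hold almost surely.
\begin{enumerate}
\item[(a)] For every $t>0$ there are $x_*\in\R$ and $c>0$ such that $g_t^{-1}(x_*)=0$ and $|g_t^{-1}(x_*+iy)|\ge c\sqrt y$ for $y\le1$.
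\item[(b)] If $\nu$ is infinite, there is a dense set of times $\tau$ for each of which some $x_*\in\R$ satisfies
$$
\limsup_{y\to0}\ y^{-1/4}\,|f_\tau(x_*+iy)-f_\tau(x_*)|>0 .
$$
\end{enumerate}
\end{thm}

\begin{proof}
(a) By \eqref{max2} and the Borel--Cantelli lemma, $\sup_{u\le r}|W_u|\le r^{1/2+\mu}$ for all small $r$. So for every $t>0$, Corollary \ref{lower} applies to the reversed driver $s\mapsto W_{(t-s)-}$ and gives $|g_t^{-1}(z)|\ge c\sqrt y$ for $y\le 1$. Since $K_t$ has empty interior, $0$ is a boundary point of $\H\setminus K_t$. Hence $0=g_t^{-1}(x_*)$ for some real $x_*$.

(b) By (a), time reversal and \eqref{comp}, at every jump time $s$ there is $x_*\in\R$ with $f_s(x_*)=W_{s-}$ and $|f_s(x_*+iy)-f_s(x_*)|\ge c\sqrt y$. Thus $\sqrt y\,|f_s'(x_*+iy)|$ does not tend to $0$, and \eqref{basic} gives
\begin{equation}\label{height}
\limsup_{y\to0}\ y^{-1/2}\Im f_s(x_*+iy)>0 .
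\end{equation}

We now follow this corner until it meets the singularity. Fix $t_0\ge0$ and a small $\rho>0$. Choose $\rho'>0$ with $\nu(\rho'<|h|\le\rho)\ge1/\rho$, and let $s$ be the first time after $t_0$ with $\rho'<|\Delta W_s|\le\rho$. Then $\E(s-t_0)\le\rho$. Let $\xi$ be the real solution of
$$
d\xi_t=-\frac{2}{\xi_t}\,dt-dW_t,\qquad \xi_s=-\Delta W_s .
$$
As long as it stays away from $0$, we have $\xi_t=f_t(x_*)-W_t$. Put $\rho_k=2^{-k}|\Delta W_s|$ and $s_k=\inf\{t\ge s:|\xi_t|\le\rho_k\}$. By the strong Markov property and \eqref{max2}, with probability at least $1-C\rho^{\beta/2}$,
\begin{equation}\label{good}
\sup_{u\le\rho_k^2}|W_{s_k+u}-W_{s_k}|\le\rho_k^{1+2\mu}\qquad\text{for all $k\geq 0$ with }s_k<\infty .
\end{equation}

Assume \eqref{good}, and take $\rho$ so small that $\rho^{2\mu}\le1/100$. Suppose that $s_k<\infty$ and $|\xi_{s_k}|\ge0.9\rho_k$, as is the case for $k=0$. Until time $s_{k+1}\wedge(s_k+\rho_k^2)$, the process $\xi$ keeps its sign, and its drift points towards $0$ with size between $1/\rho_k$ and $4/\rho_k$. Hence
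$$
\rho_k^2/20\le s_{k+1}-s_k\le\rho_k^2,\qquad |\xi_{s_{k+1}}|\ge\rho_{k+1}-2\rho_k^{1+2\mu}\ge0.9\rho_{k+1}.
$$
By induction these bounds hold for all $k$. So $\tau=\lim s_k\le s+2\rho^2$ and $\xi_{\tau-}=0$, which gives $f_\tau(x_*)=W_{\tau-}$. Moreover $O_\tau(\tau-s_k)\le C\rho_k^{1+2\mu}$ and $\tau-s_k\asymp\rho_k^2$. Thus $O_\tau(r)\le Cr^{1/2+\mu}$ for small $r$.

Corollary \ref{lower}, applied to the flow from time $s$ to time $\tau$, now gives for small $y$
$$
|f_\tau(x_*+iy)-f_\tau(x_*)|\ge c\,\big(\Im f_s(x_*+iy)\big)^{1/2}.
$$
By \eqref{height}, $\tau$ has the required property. Letting $\rho\to0$, we see that almost surely such times accumulate at $t_0$. Finally let $t_0$ range over the nonnegative rationals.
\end{proof}

\section{Length of the hulls}

\begin{thm}\label{length}
Let $W$ be a non-deterministic L\'evy process. If $\kappa=0$ and \eqref{log} holds, then almost surely $\mathcal H^1(K_T)<\infty$ for all $T$. Otherwise, almost surely $\mathcal H^1(K_T)=\infty$ for all $T>0$.
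\end{thm}

The first assertion will follow from Theorem \ref{bv} below. For the second we show that the tip moves at infinite speed.

\begin{lemma}\label{speed}
If $\kappa>0$ or \eqref{log} fails, then $\inf_{t\le T}|f_t'(iy)|/y\to\infty$ in probability as $y\to0$.
\end{lemma}

\begin{proof}
Let $\psi(r)=\kappa+v(r/4)$. By Fubini's theorem, the hypothesis says that $\int_0^1\psi(r)\,dr/r=\infty$. Put $\varphi(Z)=X^2/|Z|^2$. By \eqref{flow},
\begin{equation}\label{I}
\frac{|D_t|}y=\frac{e^{I_t}}{Y_t},\qquad\text{where}\quad I_t=\int_0^t\frac{4\varphi(Z_s)}{|Z_s|^2}\,ds .
\end{equation}

We claim that, for $Y\le1$,
\begin{equation}\label{Aphi}
\A\varphi\ge\frac{c\psi(Y)-CY|b(Y/4)|-C\varphi}{|Z|^2}-C .
\end{equation}
We have $|\varphi_x|\le C/|Z|$ and $|\varphi_{xx}|\le C/|Z|^2$. So \eqref{gen} with $r=(|Z|/2)\wedge1$ gives $|\A\varphi|\le C(1+|Z|^{-2})$. This implies \eqref{Aphi} when $|X|>Y/4$, for then $\varphi\ge1/17$. When $|X|\le Y/4$, use \eqref{gen} with $r=Y/4$. Since $\varphi_{xx}(u+iY)\ge1/(4Y^2)$ for $|u|\le Y/2$, we get
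$$
\A\varphi\ge\frac{\psi(Y)}{8Y^2}-\frac{C|b(Y/4)|}Y-\bar\nu(Y/4)\,\varphi .
$$
As $\bar\nu(Y/4)\le C/Y^2$, this proves \eqref{Aphi}.

The drift of $\varphi(Z_t)$ is $\A\varphi-8\varphi(1-\varphi)/|Z|^2$. Fix $L>0$ and $\rho\in(0,1)$, and let $y<\rho$. Stop at the first time $\tau$ at which $I=L$, $Y=\rho$ or $t=T$. Recall that $0\le\varphi\le1$, that $dt/|Z|^2=dY/(2Y)$, and that $b(\cdot)$ is integrable. Optional stopping and \eqref{Aphi} then give
$$
\E\int_y^{Y_\tau}\psi(r)\,\frac{dr}r\le C(1+L+T).
$$
Hence $\P(Y_\tau=\rho)\to0$ as $y\to0$. Off this event, each $t\le T$ has $Y_t<\rho$ or $I_t\ge L$. By \eqref{I}, $|D_t|/y$ is then at least $\min(1/\rho,\ e^L/\sqrt{1+4T})$. Since $\rho$ and $L$ are arbitrary, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{length}]
Suppose that $\kappa=0$ and \eqref{log} holds. By Theorem \ref{bv}, $K_T\cap\H$ lies in the closure of the range of a function of bounded variation. That closure has finite length, being a Lipschitz image of a bounded subset of $\R$. The set $K_T\cap\R$ is bounded, so $\mathcal H^1(K_T)<\infty$.

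Now suppose that $\kappa>0$ or \eqref{log} fails. For a large integer $m$ put $\ell=T/m$. For $0\le k<m$, let $\widehat K_k$ be the time $\ell$ hull driven by $W_{k\ell+\cdot}-W_{k\ell}$. The sets
$$
F_{k\ell}(\widehat K_k\cap\H)=(K_{(k+1)\ell}\setminus K_{k\ell})\cap\H
$$
are disjoint. Call $k$ \emph{good} if $\sup_{u\le\ell}|W_{k\ell+u}-W_{k\ell}|\le A\sqrt\ell$. These events are independent. By \eqref{max} we can fix $A$ so that each has probability at least $3/4$ for all large $m$.

For good $k$, the hull $\widehat K_k$ lies in the strip $|x|\le A\sqrt\ell$ and has half-plane capacity $2\ell$. The capacity of $[-A,A]\times[0,u]$ tends to $0$ with $u$, so the height of $\widehat K_k$ exceeds $2c\sqrt\ell$ for some $c=c(A)>0$. As $\widehat K_k\cup\R$ is connected, the part of $\widehat K_k$ between the heights $c\sqrt\ell$ and $2c\sqrt\ell$ has length at least $c\sqrt\ell$. By Koebe's distortion theorem,
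$$
\mathcal H^1(K_T)\ge c'\sqrt\ell\sum_{k\text{ good}}|F_{k\ell}'(i\sqrt\ell)|,\qquad c'=c'(A)>0 .
$$

Fix $L>0$. By Lemma \ref{speed} and Section \ref{rev}, the expected proportion of indices $k$ with $|F_{k\ell}'(i\sqrt\ell)|<L\sqrt\ell$ tends to $0$ as $m\to\infty$. So with probability tending to $1$, at least $m/2$ indices are good and satisfy the opposite inequality. Hence $\mathcal H^1(K_T)\ge c'LT/2$ almost surely. Let $L\to\infty$, and use the monotonicity of $K_T$ in $T$.
\end{proof}

\section{Variation of the trace}

The following theorem completes the proofs of Theorems \ref{length} and \ref{main}.

\begin{thm}\label{bv}
Let $W$ be pure jump and satisfy \eqref{log}. Almost surely, for every $T$, the trace $\gamma(t)=g_t^{-1}(W_t)$ is RCLL and of bounded variation on $[0,T]$, and $K_T\cap\H\subset\overline{\gamma[0,T]}$.
\end{thm}

\begin{proof}
The first and last assertions follow from Theorem \ref{holder} by the argument of \cite[Section 7]{CR}. The joint continuity of $g_t^{-1}(z)$ makes $\gamma$ RCLL. If $w\in K_T\cap\H$, there are times $t_j\le T$ with $g_{t_j}(w)-W_{t_j}\to0$, and equicontinuity gives $\gamma(t_j)\to w$.

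To bound the variation, let $d_s(R)$ be the diameter of $F_s(\{z\in\H:|z|\le R\})$. We claim that
\begin{equation}\label{diam}
\int_0^T\E\,d_s(R)\,ds\le CR^2,\qquad 0<R\le1 .
\end{equation}
For $y\le R$ let $m_s(y)=\sup_{|x|\le R}|F_s'(x+iy)|$. By subharmonicity, $m_s(y)^{3/2}$ is at most $Cy^{-2}$ times the integral of $|F_s'|^{3/2}$ over $[-2R,2R]\times[y/2,3y/2]$. Proposition \ref{dini} gives $\int_0^T\E\,m_s(y)^{3/2}ds\le CR^{5/2}/y$, and H\"older's inequality gives
$$
\int_0^T\E\,m_s(y)\,ds\le CR^{5/3}y^{-2/3}.
$$
Joining two points of the half-disc by way of the line at height $R$, we see that $d_s(R)\le2\int_0^Rm_s(y)\,dy+2Rm_s(R)$. This proves \eqref{diam}.

For small $\ell>0$ put $R_s=\sup_{u\le\ell}|W_{s+u}-W_s|+3\sqrt\ell$. For $t\in[s,s+\ell]$ and small $y$, apply \eqref{growth} to the chain driven by $W_{s+\cdot}-W_s$. It shows that $g_t^{-1}(W_t+iy)=F_s(\zeta)$ for some $\zeta\in\H$ with $|\zeta|\le R_s$. Therefore
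$$
\diam\gamma[s,s+\ell]\le d_s(R_s).
$$
The variable $R_s$ is independent of $F_s$, and its law does not depend on $s$. Discarding the jumps larger than $1$ and using Doob's inequality gives $\E[R_s^2\wedge1]\le C\ell$. So by \eqref{diam},
$$
\frac1\ell\int_0^T\E\big[\diam\gamma[s,s+\ell];\ R_s\le1\big]\,ds\le C .
$$
Averaging over the shift of a grid of mesh $\ell$, we find $u=u(\ell)\in[0,\ell)$ such that
$$
S_\ell=\sum_{s\in(u+\ell\mathbb Z)\cap[0,T]}\diam\gamma[s,s+\ell]\,\mathbf 1_{\{R_s\le1\}}
$$
has expectation at most $C$. By Fatou's lemma, $\liminf_jS_{1/j}<\infty$ almost surely.

Since $W$ is RCLL, the number of grid intervals with $R_s>1$ stays bounded as $\ell\to0$. Each of them, and also the initial interval $[0,u]$, has an image of diameter at most $\diam\gamma[0,T+1]$. Thus the sum $S_\ell^*$ of the diameters over all these grid intervals, including $[0,u]$, also satisfies $\liminf_jS^*_{1/j}<\infty$.

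Finally, take any partition $0=t_0<\dots<t_m=T$. For small $\ell$, each grid interval meets at most two of the intervals $[t_{i-1},t_i]$, so that $\sum_i|\gamma(t_i)-\gamma(t_{i-1})|\le2S_\ell^*$. Hence the variation of $\gamma$ on $[0,T]$ is at most $2\liminf_jS^*_{1/j}$, which is finite.
\end{proof}

\end{document}
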